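\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\pd}{\partial}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Primitive forms and nonlocal Hamiltonian structures]{Primitive Forms without Higher Residue Structure and Their Nonlocal Hamiltonian Structures}
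\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the principal hierarchy of every primitive form without higher residue structure is bi-Hamiltonian. The two Poisson brackets are explicit and have finitely many nonlocal terms. We classify all Hamiltonian structures of Ferapontov type of the hierarchy by skew-adjoint formal microdifferential operators. The least number of nonlocal terms of a structure that is nondegenerate at the origin is the rank of $z^{-1}$ on $\LL^\perp/(\LL\cap\LL^\perp)$, where $\LL$ is the opposite filtration. This refines the Aleshkin--Saito correspondence between good pairs and primitive forms, and decides exactly when the residue metric is flat. It is flat for all plane curve singularities, while every number of nonlocal terms occurs in four variables.
\end{abstract}

\maketitle

\section{Introduction}

We show that the hierarchy of a {\it primitive form without higher residue structure} is bi-Hamiltonian, and we determine how far its Poisson brackets are from being local.

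Let us first recall the background. K.~Saito \cite{KS} defined primitive forms for the universal unfolding of an isolated hypersurface singularity, and M.~Saito \cite{MS1} proved their existence. One of the axioms asks the higher residue pairing to be pure on the first derivatives of the form. It makes the residue metric $\eta$ flat, and the parameter space $S$ becomes a Frobenius manifold. The principal hierarchy of $S$ then has two compatible local Hamiltonian structures \cite{DN,D}.

Aleshkin and Saito \cite{AS} dropped the purity axiom. Extending the construction of Li, Li and Saito \cite{LLS}, they proved that the resulting formal {\it primitive forms without metric}\footnote{As in \cite{AS}, this term includes the forms that happen to satisfy the purity axiom.} correspond bijectively to {\it good pairs} $(\LL,\zeta_0)$. Purity holds exactly when the opposite filtration $\LL$ is Lagrangian. In the other cases they obtain a flat F-manifold, which still has a principal hierarchy \cite{LPR}. They note that $\eta$ need not be flat and that the hierarchy need not be Hamiltonian.

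The Hamiltonian theory of such hierarchies has been approached from two sides. Ferapontov \cite{F} showed that a curved metric defines a Poisson bracket with nonlocal terms when its curvature has a quadratic expansion in commuting flows. Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR1,ABLR2} attached invariant metrics to semisimple flat F-manifolds. They observed that a conjecture of Ferapontov would give such an expansion, possibly with an integral in place of a finite sum \cite[\S3]{ABLR2}. Lorenzoni and Wang \cite{LW} instead generalized the notion of a bi-Hamiltonian structure so that every bi-flat F-manifold has one. Their structures are not Poisson brackets in general. An existence statement of either kind does not say whether a Poisson bracket with finitely many nonlocal terms exists, or how many terms are needed.

\medskip
We answer both questions for all primitive forms without metric. The answer is governed by the finite dimensional symplectic space
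$$
W=\LL^\perp/(\LL\cap\LL^\perp),
$$
on which $z^{-1}$ and $\nabla_{z\pd_z}-\frac n2$ act. Here $z$ is the descendent variable and $n+1$ is the number of variables of the singularity. Let $\tau_0$ and $\tau_1$ be the ranks of the two operators on $W$. Our main result, Theorem \ref{main}, gives compatible Poisson brackets with exactly $\tau_0$ and $\tau_1$ nonlocal terms. It also lists all Hamiltonian structures of Ferapontov type of the hierarchy, and shows that $\tau_0$ and $\tau_1$ cannot be lowered. The dichotomy ``with or without metric'' of \cite[Theorem 6.1]{AS} is thereby replaced by the following scale, whose first line is their case with metric.
\begin{center}
\begin{tabular}{l|l|l}
good pair & geometry of $S$ & hierarchy\\ \hline
$W=0$ & Frobenius manifold & local bi-Hamiltonian\\
$\tau_1=0$ & flat pencil of metrics & local bi-Hamiltonian\\
$\tau_0=0$ & flat residue metric & local Hamiltonian\\
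$\tau_0=k>0$ & curved residue metric & $k$ nonlocal terms needed
\end{tabular}
\end{center}
The brackets are regular at the origin of $S$, where the product is not semisimple unless the singularity is of type $A_1$. We treat only the dispersionless hierarchy.

In \S2 we recall what we need from \cite{AS}, and in \S3 we introduce $W$. In \S4 we reduce the search for Hamiltonian structures to a linear system. In \S5 we solve this system by means of operators on the filtered de Rham cohomology. The symplectic form and the two basic operators used there come from Givental's formalism \cite{G}. The main theorem is proved in \S6. In \S7 we show that all lines of the table are different, and we compute $\tau_0$ from the spectrum for a general primitive form of a weighted homogeneous singularity.

\section{Filtered de Rham cohomology and primitive forms}

In this section we fix notation and recall known results. References are \cite[\S\S2--7]{AS} and, for the singularity theory, \cite{H,MS1,MS2}.

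Let $f:(\CC^{n+1},0)\to(\CC,0)$ have an isolated critical point with Milnor number $\mu$, and let $F$ be a universal unfolding over $(S,0)$. We work over the completed local ring $\OO$ of $S$, with maximal ideal $\mm$. Let $\TT$ be the $\OO$-module of formal vector fields, $\TT^*$ its dual, and $\TT_0,\TT_0^*$ their fibres at $0$. A bar denotes the value at $0$.

The Kodaira--Spencer map identifies $\TT$ with the completed local ring of the relative critical set $\Sigma$. This gives a product $*$ with unit $e$, and an Euler field $E$ corresponding to $F|_\Sigma$. We put
$$
C_v:=v*{},\qquad U:=C_E .
$$
The germ $\Sigma$ is smooth, finite and flat of degree $\mu$ over $S$, and $F|_\Sigma$ is a member of a coordinate system on it. In particular $\det U\ne0$ in $\OO$, while $\bar U$ is nilpotent. Since the relative derivatives of $F$ vanish on $\Sigma$, the meromorphic lift $\tilde v$ of $v\in\TT$ to $\Sigma$ satisfies
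\begin{equation}\label{KS}
\tilde v(F|_\Sigma)=v .
\end{equation}

Let $\HH=\Omega^{n+1}((z))/(zd+df\wedge)\Omega^n((z))$ be the filtered de Rham cohomology of $f$, with its lattice $\HH^{(0)}$. Let $\check\HH\supset\check\HH^{(0)}$ be the $\mm$-adic completions of the corresponding modules for $F$, and $\nabla$ the Gauss--Manin connection. We put
$$
\Theta:=\nabla_{z\pd_z}-\tfrac{n+1}2 ,
$$
and write $K$ for the higher residue pairing divided by $z^{n+1}$. It is linear over Laurent series in its first argument. It maps $\check\HH^{(0)}\times\check\HH^{(0)}$ to $\OO[[z]]$, is perfect modulo $z$, and satisfies
\begin{gather*}
K(a,b)(z)=K(b,a)(-z),\qquad vK(a,b)=K(\nabla_va,b)+K(a,\nabla_vb),\\
z\pd_zK(a,b)=K(\Theta a,b)+K(a,\Theta b).
\end{gather*}
The coefficient of $z^{-1}$ in $K(a,b)$ is a symplectic form $\omega(a,b)$. The operators $z$ and $\Theta+\half$ are skew-adjoint for $\omega$. Every $a\in\HH$ has a unique flat extension $\hat a=e^{(f-F)/z}a\in\check\HH$.

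The operator $\Theta$ is regular singular on $\HH$. Its generalized eigenspaces $\HH_\nu$ are finite dimensional, the eigenvalues $\nu$ lie in finitely many classes of $\QQ/\ZZ$, and $z\HH_\nu=\HH_{\nu+1}$. Each $a\in\HH$ is a unique convergent sum $\sum_{\nu\ge\nu_0}a_\nu$ with $a_\nu\in\HH_\nu$. The least $\nu$ that occurs in elements of $\HH^{(0)}$ is $-d/2$, where $d<n+1$ is the difference between the largest and the smallest spectral number of $f$.

\begin{definition}
1. An {\it opposite filtration} is a subspace $\LL\subset\HH$ with $\HH=\HH^{(0)}\oplus\LL$ and $z^{-1}\LL\subset\LL$. Its {\it section} is $\BB=\HH^{(0)}\cap z\LL$, so that $\LL=z^{-1}\BB[z^{-1}]$.

2. A {\it good pair} consists of a $\Theta$-stable opposite filtration $\LL$ and an element $\zeta_0\in\BB$ which generates $\HH^{(0)}/z\HH^{(0)}$ over the Jacobian algebra and satisfies $\Theta\zeta_0-r\zeta_0\in\LL$ for some $r\in\CC$.

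3. A formal {\it primitive form without metric} is an element $\zeta\in\check\HH^{(0)}$ with the following properties. The map $v\mapsto z\nabla_v\zeta$ is an isomorphism of $\TT$ onto a complement $\BB_\zeta$ of $z\check\HH^{(0)}$ in $\check\HH^{(0)}$. The operators $\nabla_v$ and $\Theta$ map $\BB_\zeta$ into $\BB_\zeta+z^{-1}\BB_\zeta$. Finally, $z\nabla_e\zeta=\zeta$ and $(\Theta+\nabla_E)\zeta=r\zeta$ for some $r\in\CC$.

The {\it purity condition} on $\zeta$ is $K(\BB_\zeta,\BB_\zeta)\subset\OO$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1, Proposition 7.1]{AS}}]\label{thmAS}
Good pairs $(\LL,\zeta_0)$ correspond bijectively to formal primitive forms $\zeta$ without metric. The fibre of $\BB_\zeta$ at $0$ is $\BB$, and $\zeta$ is pure if and only if $K(\BB,\BB)\subset\CC$. Identify $\TT$ with $\BB_\zeta$ by $v\mapsto z\nabla_v\zeta$. Then
\begin{equation}\label{tangent}
\nabla_v=\pd_v+z^{-1}C_v,\qquad \Theta=z\pd_z+V-z^{-1}U,
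\end{equation}
where $\pd$ is a flat torsion free connection with $\pd e=0$, and $V\in\mathrm{End}_\OO(\TT)$.
\end{theorem}

From now on we fix a good pair and its form $\zeta$. We write tensors as matrices in $\pd$-flat coordinates $t$, so that $\OO=\CC[[t]]$. For flat $v,w$ the integrability of $\nabla$ gives $\pd_vC_w=\pd_wC_v$, and in particular $\pd_eC_v=0$. A {\it bivector} is an $\OO$-linear map $\TT^*\to\TT$.

Write $K(a,b)=a(z)\tp\mathbf K(z)b(-z)$. The {\it residue metric} is $\eta=\mathbf K(0)$. We shall mostly use the inverse matrix
$$
G(z)=\mathbf K(z)^{-1}=\sum_{k\ge0}G_kz^k,\qquad G_k\tp=(-1)^kG_k,\qquad G_0=\eta^{-1}.
$$
The bivector $UG_0$ is the {\it intersection form}.

Call a bivector $Z$ {\it multiplicative} if $C_vZ=ZC_v\tp$ for all $v$. The polar part of the flatness of $K$ shows that $G_0$ is multiplicative. An endomorphism commuting with all $C_v$ is of the form $C_\chi$. So the multiplicative bivectors are the $C_\chi G_0$ with $\chi\in\TT$, and all of them are symmetric.

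For a Laurent series $\xi$ of covectors put $\iota\xi:=G(-z)\xi(z)$. Then
\begin{equation}\label{pair}
K(a,\iota\xi)=a(z)\tp\xi(-z),\qquad K(\iota\xi,\iota\xi')=\xi(z)\tp G(z)\xi'(-z).
\end{equation}
Differentiating the first formula and using \eqref{tangent}, we get
\begin{equation}\label{cotangent}
\nabla_v\iota\xi=\iota(\pd_v+z^{-1}C_v\tp)\xi,\qquad
\Theta\iota\xi=\iota(z\pd_z-V\tp-z^{-1}U\tp)\xi .
\end{equation}

\section{The defect space of an opposite filtration}

In this section we measure the failure of $\LL$ to be Lagrangian. Orthogonal complements are taken for $\omega$ on $\HH$.

\begin{Proposition}\label{weights}
1. Every $\Theta$-stable opposite filtration is the direct sum of its intersections with the $\HH_\nu$, $\nu\le\frac d2-1$. The values of $K$ on its section are polynomials of degree at most $d$.

2. We have $\LL^\perp=\iota\big(z^{-1}\TT_0^*[z^{-1}]\big)$ and $(\LL^\perp)^\perp=\LL$. The space $\LL^\perp$ is a $\Theta$-stable opposite filtration, and $\bar G_k=0$ for $k>d$.
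\end{Proposition}

\begin{proof}
1. For $a\in\HH_\nu$ and $b\in\HH_{\nu'}$, a power of $z\pd_z-\nu-\nu'$ kills $K(a,b)$. Hence
\begin{equation}\label{graded}
K(\HH_\nu,\HH_{\nu'})\subset\CC z^{\nu+\nu'},
\end{equation}
where the right side means $0$ if $\nu+\nu'\notin\ZZ$. Since $\HH^{(0)}$ is its own orthogonal complement, it contains every sum $\sum_{\nu>d/2-1}a_\nu$.

Let $a$ belong to the opposite filtration. Choose a polynomial $p$, with all roots in $(-\infty,\frac d2-1]$, such that $p(\Theta)$ kills the finitely many $a_\nu$ with $\nu\le\frac d2-1$. Then $p(\Theta)a$ lies both in the opposite filtration and in $\HH^{(0)}$, so it vanishes. Thus $a_\nu=0$ for $\nu>\frac d2-1$. The remaining components are obtained from $a$ by polynomials in $\Theta$, so they lie in the opposite filtration. Elements of the section have only components with $\nu\le d/2$, and \eqref{graded} gives the degree bound.

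2. Since $\LL=z^{-1}\TT_0[z^{-1}]$, both equalities follow from \eqref{pair}. As $\HH^{(0)}=\iota(\TT_0^*[[z]])$, the space $\LL^\perp$ is an opposite filtration with section $\iota\TT_0^*$. It is $\Theta$-stable by \eqref{cotangent}. The matrix of $K$ on its section is $\bar G(z)$, and we apply 1.
\end{proof}

The radical of $\omega$ on $\LL^\perp$ is therefore $\LL\cap\LL^\perp$. For covectors $\alpha,\beta$ and all $p,q\in\ZZ$, formula \eqref{pair} gives
\begin{equation}\label{hankel}
\omega(z^{-p-1}\iota\alpha,\,z^{-q-1}\iota\beta)=(-1)^{q+1}\alpha\tp G_{p+q+1}\beta ,
\end{equation}
where $G_k=0$ for $k<0$. So the radical has finite codimension in $\LL^\perp$.

\begin{definition}\label{defect}
The {\it defect space} of $\LL$ is the finite dimensional symplectic space $W=\LL^\perp/(\LL\cap\LL^\perp)$. The operators
$$
A_0:=-z^{-1},\qquad A_1:=\Theta+\half
$$
preserve $\LL$ and $\LL^\perp$. We denote their ranks on $W$ by $\tau_0$ and $\tau_1$.
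\end{definition}

\noindent{\it Note.} The number $\tau_i$ is also the rank of the symmetric form $\omega(A_i\,\cdot,\cdot)$ on $\LL^\perp$. By \eqref{hankel}, $W=0$ means that $\bar G(z)$ is constant, which is the purity of $\zeta$. Likewise $\tau_0=0$ means that $\deg\bar G(z)\le1$. Since $[A_1,A_0]=-A_0$, the condition $\tau_1=0$ implies $\tau_0=0$.

\section{Hamiltonian structures of the principal hierarchy}

In this section we recall the hierarchy and Ferapontov's brackets, and we translate their compatibility into linear equations. We shall repeatedly use the following {\it uniqueness principle}. Suppose that every first derivative of every member of a family of tensors is a finite $\OO$-linear expression in the members. If all members vanish at $0$, then they all lie in every power of $\mm$, by induction, and so they vanish.

Define matrices $Y_p$, $p\ge0$, by
$$
Y_0=1,\qquad \pd_vY_p=C_vY_{p-1}\quad\text{and}\quad\bar Y_p=0\quad\text{for } p>0 .
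$$
The entries of $Y_p$ lie in $\mm^p$, and $\hat a=\sum_p(-z)^{-p}Y_p\,a$. For $a=\sum a_pz^p\in\HH$ let $X_a=\sum_{p\ge0}(-1)^pY_pa_p$ be the coefficient of $z^0$ in $\hat a$. By \eqref{pair},
\begin{equation}\label{flow}
\beta\tp X_a=-\omega(\hat a,z^{-1}\iota\beta)\qquad(\beta\in\TT^*).
\end{equation}
The {\it principal hierarchy} consists of the commuting flows $\pd t/\pd s_a=X_a*t_x$ on the loop space of $S$ \cite{LPR}. Here $x$ is the loop variable.

Call $X\in\TT$ a {\it symmetry} if $(\pd_vX)*w=(\pd_wX)*v$ for all $v,w$, or equivalently if $\pd_vX=C_v\pd_eX$. In that case $\pd_v(\pd_e^pX)=C_v\pd_e^{p+1}X$ for all $p$. By the uniqueness principle, the symmetries are exactly the series $\sum_pY_px_p$ with $x_p\in\TT_0$, and $x_p$ is the value of $\pd_e^pX$ at $0$.

Consider an operator with coefficients in $\OO$,
\begin{equation}\label{Fer}
P=g\,\pd_x+b(t_x)+\sum_{i,j=1}^N\gamma^{ij}\,(\Psi_it_x)\,\pd_x^{-1}\,(\Psi_jt_x)\tp .
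\end{equation}
Here $g$ is a bivector with $\det g\ne0$ in $\OO$, called the {\it metric} of $P$, and $b$ is linear in $t_x$. The endomorphisms $\Psi_i$ of $\TT$ are linearly independent over $\CC$, and $\gamma$ is a constant invertible symmetric matrix. We call $N$ the {\it length} of $P$. The operator is {\it local} if $N=0$.

Ferapontov's theorem \cite{F} (see also \cite{MN}) says that $P$ is a Poisson operator if and only if the following conditions hold.

(F1) The bivector $g$ is symmetric, and $g\pd_x+b(t_x)=g\nabla^g_{t_x}$ on covectors, where $\nabla^g$ is the Levi-Civita connection.

(F2) The $\Psi_i$ commute, are self-adjoint, and satisfy the Codazzi equation $d^{\nabla^g}\Psi_i=0$.

(F3) The curvature $R(v,w)=[\nabla^g_v,\nabla^g_w]-\nabla^g_{[v,w]}$ satisfies the Gauss equation
$$
R(v,w)g=\sum\gamma^{ij}\big((\Psi_iv)(\Psi_jw)\tp-(\Psi_iw)(\Psi_jv)\tp\big).
$$

A flow $t_s=\Psi t_x$ is {\it Hamiltonian} with density $h\in\OO$ if there are $k_j\in\OO$ such that
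$$
dk_j=dh\circ\Psi_j,\qquad \Psi=g\nabla^gdh+\sum\gamma^{ij}k_j\Psi_i .
$$
Such a $\Psi$ is self-adjoint. It satisfies the Codazzi equation by (F2) and (F3). It commutes with $\Psi_j$, because the closedness of $dh\circ\Psi_j$ says that the Hessian of $h$ commutes with $\Psi_j$. The next definition therefore includes every Poisson operator \eqref{Fer} for which the flows of the hierarchy are Hamiltonian.

\begin{definition}
A {\it Hamiltonian structure} of the hierarchy is a Poisson operator \eqref{Fer} such that every $C_{X_a}$ is self-adjoint, satisfies the Codazzi equation, and commutes with all $\Psi_i$.
\end{definition}

Let $c$ be a symmetric bilinear form on $\LL^\perp$. Define constant matrices $c^{pq}$ for $p,q\ge0$ by $\alpha\tp c^{pq}\beta=c(z^{-p-1}\iota\alpha,z^{-q-1}\iota\beta)$, and put
$$
Q_c^{kl}:=\sum_{p\ge k,\ q\ge l}Y_{p-k}\,c^{pq}\,Y_{q-l}\tp\qquad(k,l\ge0).
$$
These series converge $\mm$-adically. They satisfy $\bar Q_c^{kl}=c^{kl}$ and
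\begin{equation}\label{rec}
(Q^{kl})\tp=Q^{lk},\qquad \pd_vQ^{kl}=C_vQ^{k+1,l}+Q^{k,l+1}C_v\tp .
\end{equation}
For bivectors $g,B$ and a form $c$, consider the linear system
\begin{align*}
\text{(H1)}\quad& g\text{ is multiplicative},\\
\text{(H2)}\quad& \pd_vg=C_vB+B\tp C_v\tp ,\\
\text{(H3)}\quad& (\pd_vB\tp+C_vQ_c^{00})\,C_w\tp\text{ is symmetric in } v,w,
\end{align*}
and the expression
\begin{equation}\label{PgBc}
P(g,B,c):=g\,\pd_x+C_{t_x}B+\sum_{p,q\ge0}C_{t_x}Y_p\,c^{pq}\,\pd_x^{-1}\,Y_q\tp C_{t_x}\tp .
\end{equation}

\begin{Proposition}\label{linear}
The Hamiltonian structures of length $N$ are exactly the operators $P(g,B,c)$ for which $(g,B,c)$ solves (H1)--(H3), $\det g\ne0$ and $\rank c=N$.
\end{Proposition}

\begin{proof}
1. Suppose that $(g,B)$ satisfies (H1), (H2) and $\det g\ne0$. Over the fraction field of $\OO$ put $M=-B\tp g^{-1}$. The connection $\pd_v+MC_v$ is torsion free. By (H1) it sends $g$ to $\pd_vg-B\tp C_v\tp-C_vB$, which is $0$. Hence
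\begin{equation}\label{LC}
\nabla^g_v=\pd_v+MC_v,\qquad g\nabla^g_v\xi=g\pd_v\xi+C_vB\xi\quad(\xi\in\TT^*).
\end{equation}
Connections of this shape were found in \cite{ABLR1,ABLR2}.

Let $v,w$ be flat. The terms containing $M$ cancel in $d^{\nabla^g}C_X$, and
$$
(d^{\nabla^g}C_X)(v,w)=(\pd_vX)*w-(\pd_wX)*v .
$$
So $C_X$ satisfies the Codazzi equation if and only if $X$ is a symmetry.

The curvature is $R(v,w)=(\pd_vM+MC_vM)C_w-(v\leftrightarrow w)$. Using $Mg=-B\tp$ and (H2), we find
$$
(\pd_vM+MC_vM)g=-\pd_vB\tp-MC_v(B+B\tp)-MB\tp C_v\tp .
$$
Now $B+B\tp=\pd_eg$ is multiplicative, since $\pd_eC_v=0$. So the last two terms, multiplied on the right by $C_w\tp$, are symmetric in $v,w$. Therefore
\begin{equation}\label{curv}
R(v,w)g=-(\pd_vB\tp)C_w\tp+(\pd_wB\tp)C_v\tp .
\end{equation}

2. A form $c$ of rank $N$ can be written $c^{pq}=\sum\gamma^{ij}x_{i,p}x_{j,q}\tp$, with $\gamma$ invertible and $N$ linearly independent sequences $(x_{i,p})_{p\ge0}$ in $\TT_0$. Put $X_i=\sum_pY_px_{i,p}$ and $\Psi_i=C_{X_i}$. Then \eqref{PgBc} has the form \eqref{Fer}, and the right side of (F3) is $C_vQ_c^{00}C_w\tp-C_wQ_c^{00}C_v\tp$. By \eqref{curv}, (F3) is equivalent to (H3). All other requirements follow from 1.

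3. Conversely, let $P$ be a Hamiltonian structure. The flat vector fields occur among the $X_a$. So all $C_v$ are self-adjoint, which is (H1). They also commute with the $\Psi_i$, so $\Psi_i=C_{X_i}$ for some $X_i\in\TT$.

Write $\nabla^g_vw=\pd_vw+\Gamma(v,w)$. For flat $y$, the Codazzi equation for $C_y$ reads $\Gamma(v,y*w)=\Gamma(w,y*v)$. Taking $v=e$ gives $\Gamma(w,y)=M(w*y)$ with $M=\Gamma(e,\cdot)$. Put $B=-gM\tp$. Then $\nabla^gg=0$ is (H2), and $b(v)=C_vB$. In particular $B=b(e)$ has entries in $\OO$. By 1, the $X_i$ are symmetries. Their expansions in the $Y_p$ define a form $c$ of rank $N$ as in 2, and (H3) follows from (F3).
\end{proof}

\section{Formal microdifferential operators}

We now solve the system (H1)--(H3). Put $\uu:=-z(\Theta+1)$. This operator is $\OO$-linear and self-adjoint for $\omega$. It commutes with every $\nabla_v$, and $[\uu,z^{-1}]=1$. By \eqref{cotangent} it preserves each $z^k\check\HH^{(0)}$, and
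\begin{equation}\label{symbol}
\uu\,z^k\iota\alpha\equiv z^k\iota(U\tp\alpha)\mod z^{k+1}\check\HH^{(0)} .
\end{equation}
Since $\bar U$ is nilpotent, $\uu$ is topologically nilpotent on $z^k\check\HH^{(0)}$ for the $(\mm,z)$-adic topology.

\begin{definition}
For $j,i\ge0$ put
$$
A_{j,i}:=-\half\big(z^{2j-1}\uu^i+\uu^iz^{2j-1}\big).
$$
Let $\Ac$ be the space of formal series $A=\sum_{j,i}\lambda_{ji}A_{j,i}$ with $\lambda_{ji}\in\CC$. For such a series we write $\varphi_j(u)=\sum_i\lambda_{ji}u^i\in\CC[[u]]$.
\end{definition}

Every $A\in\Ac$ acts on $\HH$ and on $\check\HH$, is skew-adjoint for $\omega$, and commutes with all $\nabla_v$. We have $A_{0,0}=A_0$ and $A_{0,1}=A_1$. The operator $A_{j,i}$ has {\it weight} $2j-1+i$, that is, it maps $\HH_\nu$ to $\HH_{\nu+2j-1+i}$.

For $k,l\in\ZZ$ define bivectors $[A]^{kl}$ by
$$
\alpha\tp[A]^{kl}\beta:=\omega(Az^{-k-1}\iota\alpha,\,z^{-l-1}\iota\beta).
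$$
They satisfy \eqref{rec} for all $k,l\in\ZZ$. Indeed, $A$ is skew-adjoint, $\omega$ is flat, and $\nabla_vz^{-k-1}\iota\alpha=z^{-k-2}\iota(C_v\tp\alpha)$ for flat $\alpha$. If $\varphi_{j'}=0$ for all $j'<j$, then \eqref{symbol} and \eqref{hankel} give
\begin{equation}\label{lead}
[A]^{kl}=\begin{cases}0&\text{if } k+l<2j-2,\\ (-1)^l\varphi_j(U)G_0&\text{if } k+l=2j-2.\end{cases}
\end{equation}
We set
$$
g_A:=-[A]^{-1,-1}=\varphi_0(U)G_0,\qquad B_A:=-[A]^{0,-1},\qquad c_A:=\omega(A\,\cdot,\cdot)|_{\LL^\perp},
$$
and $P_A:=P(g_A,B_A,c_A)$. The families $[A]^{kl}$ and $Q^{kl}_{c_A}$ with $k,l\ge0$ satisfy \eqref{rec} and agree at $0$. By the uniqueness principle,
\begin{equation}\label{AQ}
[A]^{kl}=Q_{c_A}^{kl}\qquad(k,l\ge0).
\end{equation}

\begin{Proposition}\label{solve}
1. For every $A\in\Ac$, the triple $(g_A,B_A,c_A)$ solves (H1)--(H3).

2. For every $a\in\HH$ there is $h_a\in\OO$, independent of $A$, such that
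\begin{equation}\label{ham}
P_A\,dh_a=X_{Aa}*t_x\qquad\text{for all } A\in\Ac ,
\end{equation}
with the primitives chosen in the proof.
\end{Proposition}

\begin{proof}
1. Condition (H1) is clear, and (H2) is \eqref{rec} for $(k,l)=(-1,-1)$. For $(k,l)=(-1,0)$, formulas \eqref{rec} and \eqref{AQ} give
$$
\pd_vB_A\tp+C_vQ^{00}_{c_A}=-[A]^{-1,1}C_v\tp ,
$$
which implies (H3).

2. Write $\hat a=\iota\sum_j\xi_jz^j$. The $\xi_j$ tend $\mm$-adically to $0$ as $j\to-\infty$. By \eqref{cotangent}, $\pd_v\xi_j=-C_v\tp\xi_{j+1}$. Hence $\xi_0$ is closed, and we choose $h_a$ with $dh_a=\xi_0$. Put
$$
k_q:=-\sum_{l=0}^qY_{q-l}\tp\,\xi_{-l-1}.
$$
Its derivative telescopes to $\pd_vk_q=Y_q\tp C_v\tp\xi_0$. So the $k_q$ are the primitives required in \eqref{PgBc}, and \eqref{AQ} gives
$$
P_A\,dh_a=C_{t_x}\Big(-g_A\xi_1+B_A\xi_0-\sum_{l\ge0}[A]^{0l}\xi_{-l-1}\Big).
$$
On the other hand, $A\hat a$ is the flat extension of $Aa$. By \eqref{flow},
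$$
\beta\tp X_{Aa}=-\omega(Az^{-1}\iota\beta,\hat a)=-\sum_j\beta\tp[A]^{0,-j-1}\xi_j .
$$
By \eqref{lead}, the terms with $j>1$ vanish and $[A]^{0,-2}=g_A$. This proves \eqref{ham}.
\end{proof}

To see that there are no other solutions, we need a global form of Tsarev's observation \cite{T} that a diagonal system determines its metric up to functions of one variable.

\begin{lemma}\label{key}
Let $Z$ be a multiplicative bivector. Suppose that there are bivectors $B',B''$ with $\pd_vZ=C_vB'+B''C_v\tp$ for all $v$. Then $Z=\varphi(U)G_0$ for a unique $\varphi\in\CC[[u]]$.
\end{lemma}

\begin{proof}
Write $Z=C_\chi G_0$. Extend scalars to an algebraic closure of the fraction field of $\OO$; derivations extend uniquely to it. The algebra $\TT$ then has a basis of idempotents $e_1,\dots,e_\mu$. The dual basis $\varepsilon_1,\dots,\varepsilon_\mu$ consists of the embeddings of the domain $\TT$ into this field, and $C_v\tp\varepsilon_i=\varepsilon_i(v)\varepsilon_i$. By \eqref{KS}, $\varepsilon_i=du_i$ with $u_i=\varepsilon_i(E)$.

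A multiplicative bivector is diagonal in this basis, so $Z\varepsilon_i=Z^{ii}e_i$. For $j\ne i$ the hypothesis gives $\varepsilon_i\tp(\pd_{e_j}Z)\varepsilon_i=0$. Therefore
$$
e_j(Z^{ii})=2\,(\pd_{e_j}\varepsilon_i)(e_i)\,Z^{ii}\qquad(j\ne i).
$$
The bivector $G_0=g_{A_0}$ also satisfies the hypothesis, by (H2). Hence the ratio $\varepsilon_i(\chi)=Z^{ii}/G_0^{ii}$ is killed by all $e_j$ with $j\ne i$, and its differential is proportional to $du_i$. Since $\Sigma\to S$ is generically unramified, this means that $d\chi\wedge d(F|_\Sigma)=0$ on $\Sigma$. As $F|_\Sigma$ is a coordinate on $\Sigma$, we get $\chi=\varphi(F|_\Sigma)$ for a unique $\varphi$.
\end{proof}

\begin{Proposition}\label{all}
The map $A\mapsto(g_A,B_A,c_A)$ is a linear isomorphism from $\Ac$ onto the space of solutions of (H1)--(H3).
\end{Proposition}

\begin{proof}
Let $A\ne0$, and let $j$ be minimal with $\varphi_j\ne0$. If $j=0$, then $g_A\ne0$. If $j>0$, then $Q_{c_A}^{2j-2,0}=\varphi_j(U)G_0\ne0$ by \eqref{lead} and \eqref{AQ}, so $c_A\ne0$. Thus the map is injective.

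Let $(g,B,c)$ be a solution. By Lemma \ref{key}, $g=\varphi_0(U)G_0$ for some $\varphi_0$. After subtracting the solution given by $\sum_i\lambda_{0i}A_{0,i}$, we may assume that $g=0$. Then (H2) with $v=e$ shows that $B$ is skew, and (H2) for all $v$ shows that $B$ is multiplicative. So $B=0$. Now (H3) with $w=e$ says that $Q_c^{00}$ is multiplicative.

Suppose that $c\ne0$, and let $s$ be the least value of $k+l$ with $Q_c^{kl}\ne0$. We claim that
$$
Q_c^{s,0}\text{ is multiplicative},\qquad Q_c^{s-l,l}=(-1)^lQ_c^{s,0}\quad(0\le l\le s).
$$
This is already known if $s=0$. If $s>0$, then \eqref{rec} gives $C_vQ_c^{k+1,l}+Q_c^{k,l+1}C_v\tp=0$ for $k+l=s-1$. Taking $v=e$ yields the second assertion, and general $v$ then yields the first.

In particular $Q_c^{s,0}$ is symmetric, so it equals $Q_c^{0,s}=(-1)^sQ_c^{s,0}$. Hence $s=2j-2$ for some $j\ge1$. By \eqref{rec} and Lemma \ref{key}, $Q_c^{s,0}=\varphi_j(U)G_0$ for some $\varphi_j$. Subtract the solution given by $\sum_i\lambda_{ji}A_{j,i}$. By \eqref{lead} and \eqref{AQ}, this keeps $g=B=0$ and increases $s$.

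Continuing in this way defines a series $A\in\Ac$. Each matrix $c^{kl}$ is changed in only finitely many steps, after which it is zero. So the original solution is $(g_A,B_A,c_A)$.
\end{proof}

\begin{remark}
The operators $A_{j,i}$ with $j\ge1$ change the nonlocal part of $P_A$ without changing its local part. This ambiguity and its relation to purely nonlocal brackets were studied in \cite{GLR}. It is the reason why a lower bound for the length needs Proposition \ref{all}.
\end{remark}

\section{Bi-Hamiltonian structure of primitive forms without metric}

Put $P_0:=P_{A_0}$ and $P_1:=P_{A_1}$. From \eqref{cotangent} and \eqref{hankel} we obtain
\begin{equation}\label{explicit}
\begin{aligned}
{[A_0]}^{pq}&=(-1)^qG_{p+q+2},\\
[A_1]^{pq}&=(-1)^q\big((p+\half+V)G_{p+q+1}+UG_{p+q+2}\big).
\end{aligned}
\end{equation}
Thus
\begin{align*}
P_0&=G_0\,\pd_x+C_{t_x}G_1+\sum_{p,q\ge0}(-1)^qC_{t_x}Y_p\,\bar G_{p+q+2}\,\pd_x^{-1}\,Y_q\tp C_{t_x}\tp ,\\
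P_1&=UG_0\,\pd_x+C_{t_x}\big((\half+V)G_0+UG_1\big)\\
&\qquad+\sum_{p,q\ge0}(-1)^qC_{t_x}Y_p\big((p+\half+\bar V)\bar G_{p+q+1}+\bar U\bar G_{p+q+2}\big)\pd_x^{-1}\,Y_q\tp C_{t_x}\tp .
\end{align*}
Both sums are finite by Proposition \ref{weights}. So the coefficients are holomorphic whenever $\zeta$ is. For pure $\zeta$ these are Dubrovin's operators \cite{D}.

\begin{theorem}\label{main}
Let $f$ have an isolated critical point. Let $\zeta$ be any formal primitive form without metric, $(\LL,\zeta_0)$ its good pair, and $W,\tau_0,\tau_1$ as in Definition \ref{defect}.

1. (Existence) The operators $P_0$ and $P_1$ are compatible Hamiltonian structures of the principal hierarchy. Their metrics are $\eta^{-1}$ and the intersection form, and their lengths are $\tau_0$ and $\tau_1$. Every flow is Hamiltonian for $P_0$, and for $P_1-\lambda P_0$ with $\lambda\ne0$.

2. (Classification) The map $A\mapsto P_A$ is a bijection from the set of $A\in\Ac$ with $\varphi_0\ne0$ and $\rank c_A<\infty$ onto the set of Hamiltonian structures. The metric of $P_A$ is $\varphi_0(U)\eta^{-1}$, and its length is $\rank c_A$.

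3. (Minimality) A Hamiltonian structure whose metric is nondegenerate at $0$ has length at least $\tau_0$. One with $\varphi_0(0)=0\ne\varphi_0'(0)$ has length at least $\tau_1$.

4. (Locality) The conditions within each of the following items are equivalent.

\quad i) $\tau_0=0$; the residue metric is flat; the hierarchy has a local Hamiltonian structure.

\quad ii) $\tau_1=0$; the intersection form is flat; $P_0$ and $P_1$ are both local; the hierarchy has two linearly independent local Hamiltonian structures.

\quad iii) $W=0$; the form $\zeta$ is pure; the unit $e$ is parallel for the residue metric.
\end{theorem}

\begin{proof}
We proceed in five steps.

\smallskip
Step 1. {\it Assertions 1 and 2 hold.}

Assertion 2 follows from Propositions \ref{linear} and \ref{all}. Here we use that $\det\varphi_0(U)\ne0$ whenever $\varphi_0\ne0$, because $\TT$ is a domain. The forms $c_{A_0}$ and $c_{A_1}$ have ranks $\tau_0$ and $\tau_1$. Hence every nonzero linear combination of $P_0$ and $P_1$ is a Hamiltonian structure, which is their compatibility.

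The operator $A_0$ is invertible on $\HH$. So is $A_1-\lambda A_0=z^{-1}(\lambda-\uu-z/2)$ for $\lambda\ne0$, since $\uu+z/2$ is topologically nilpotent on each $z^k\HH^{(0)}$. By \eqref{ham}, every flow is Hamiltonian for the corresponding operators.

\smallskip
Step 2. {\it Let $A^{[\kappa]}$ be the part of $A\in\Ac$ of weight $\kappa$. If $c_A=0$, then $c_{A^{[\kappa]}}=0$ for all $\kappa$. If $A^{[\kappa']}=0$ for all $\kappa'<\kappa$, then $\rank c_A\ge\rank c_{A^{[\kappa]}}$.}

By Proposition \ref{weights}, $\LL^\perp$ is the direct sum of the spaces $\LL^\perp_\nu=\LL^\perp\cap\HH_\nu$ with $\nu\le\frac d2-1$. By \eqref{graded}, only the part of $A$ of weight $-1-\nu-\nu'$ contributes to $c_A$ on $\LL_\nu^\perp\times\LL_{\nu'}^\perp$. This proves the first statement. It also shows that $c_{A^{[\kappa]}}$ has finite rank and a graded radical.

Choose a graded complement to this radical. On it, $c_A$ vanishes on the blocks with $\nu+\nu'>-1-\kappa$. On the blocks with $\nu+\nu'=-1-\kappa$ it agrees with $c_{A^{[\kappa]}}$, so these blocks are invertible. The Gram matrix of $c_A$ on the complement is therefore block triangular and invertible. This proves the second statement.

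\smallskip
Step 3. {\it Assertion 3 holds.}

By 2, the structure is $P_A$ for some $A\in\Ac$. The only $A_{j,i}$ of weight less than $1$ are $A_0$, of weight $-1$, and $A_1$, of weight $0$. If the metric is nondegenerate at $0$, then $\varphi_0(0)\ne0$, because $\bar U$ is nilpotent. The part of $A$ of lowest weight is then a nonzero multiple of $A_0$. In the second case it is a nonzero multiple of $A_1$. Now apply Step 2.

\smallskip
Step 4. {\it Suppose that $c_A=0$ and $\varphi_0\ne0$. Then $\tau_0=0$. If $\varphi_0$ is not constant, then $\tau_1=0$.}

Choose $m$ with $\lambda_{0m}\ne0$, taking $m\ge1$ if $\varphi_0$ is not constant. By Step 2 we may replace $A$ by its part of weight $m-1$, which is $\sum_j\lambda_{j,m-2j}A_{j,m-2j}$. Put $\delta A=[A,z^{-1}]$. Then $\delta A_{j,i}=iA_{j,i-1}$, and
$$
c_{\delta A}(a,b)=c_A(z^{-1}a,b)+c_A(a,z^{-1}b)\qquad(a,b\in\LL^\perp).
$$
So $\delta$ preserves the condition $c_A=0$. We have $\delta^mA=m!\,\lambda_{0m}A_0$. If $m\ge1$, we also have $\delta^{m-1}A=m!\,\lambda_{0m}A_1$. The claim follows.

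\smallskip
Step 5. {\it Assertion 4 holds.}

i) If $\tau_0=0$, then $P_0$ is local, so $\eta$ is flat by (F3). If $\eta$ is flat, then $(g_{A_0},B_{A_0},0)$ solves (H1)--(H3) by \eqref{curv}, and it defines a local structure. If a local structure exists, then $\tau_0=0$ by 2 and Step 4.

ii) If $\tau_1=0$, then also $\tau_0=0$. So $P_0$ and $P_1$ are local and linearly independent, and the intersection form is flat. If the intersection form is flat, then $(g_{A_1},B_{A_1},0)$ defines a local structure with $\varphi_0=u$. A local structure is determined by its metric, so among two independent ones at least one has nonconstant $\varphi_0$. In both cases Step 4 gives $\tau_1=0$.

iii) The first two conditions are equivalent by the Note in \S3. By \eqref{LC}, the Levi-Civita connection of $\eta$ is $\pd_v+G_1G_0^{-1}C_v$. So $e$ is parallel if and only if $G_1=0$. This holds if $\zeta$ is pure. Conversely, if $G_1=0$, then the Levi-Civita connection is $\pd$, which is flat. By i), $\bar G_k=0$ for $k\ge2$. Thus $\bar G(z)$ is constant and $W=0$.
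\end{proof}

\begin{Corollary}
For every $k\ge0$, the bijection of Theorem \ref{thmAS} restricts to a bijection
$$
\{\text{good pairs with }\tau_0=k\}\ \simeq\
\left\{\begin{array}{c}\text{formal primitive forms without metric for which $k$ is the}\\ \text{least length of a Hamiltonian structure nondegenerate at }0\end{array}\right\}.
$$
\end{Corollary}

\begin{remark}
Conditions (F2) and (F3) are the Gauss--Codazzi--Ricci equations of a submanifold with flat normal bundle \cite{F}. For holomorphic $\zeta$, Bonnet's theorem therefore gives a geometric meaning to $\tau_0$. It is the least codimension of an isometric embedding of the germ $(S,\eta)$ into a complex Euclidean space such that the normal bundle is flat and the Weingarten operators are multiplications by vector fields.
\end{remark}

\section{The values of the invariants}

In this section we determine which values $\tau_0$ can take. The first statement needs no homogeneity of $f$.

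\begin{Corollary}
Suppose that $d<2$, as is the case for every plane curve singularity. Then for every primitive form without metric the residue metric is flat, and $P_0$ is a local Hamiltonian structure of the hierarchy.
\end{Corollary}

\begin{proof}
Proposition \ref{weights} gives $\deg\bar G(z)\le1$, so $\tau_0=0$.
\end{proof}

Now let $f(y_0,\dots,y_n)$ be weighted homogeneous. Then $\bar U=0$, and $\Theta$ is semisimple and preserves $\HH^{(0)}$. There is a section with a basis $b_1,\dots,b_\mu$ such that $\Theta b_i=\nu_ib_i$ and $K(b_i,b_j)\in\CC$ \cite{MS1,LLS}. The $\nu_i$ are the spectral numbers of $f$, shifted so as to be symmetric about $0$.

The section of any $\Theta$-stable opposite filtration is graded. So it has a unique basis $\rho(z)b_i$, where $\rho(z)=1+\sum_{k>0}\rho_kz^k$ and the matrix $\rho_k$ lowers the eigenvalue $\nu$ by $k$. Conversely, every such $\rho$ defines a $\Theta$-stable opposite filtration. These filtrations thus form an affine space $\MM$, as in \cite{LLS}. Each of them forms a good pair with $[dy_0\wedge\dots\wedge dy_n]$, which spans the part of $\HH^{(0)}$ of lowest weight.

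We use the $\rho(z)b_i$ as the basis of $\TT_0$. Then $\bar V=\mathrm{diag}(\nu_i)$, and $\bar\eta$ does not depend on $\rho$. For $s\in\QQ$ put
$$
n_\pm(s):=\#\{\,i\mid \pm(\nu_i-s)\in\ZZ_{>0}\}.
$$

\begin{Proposition}\label{range}
1. As $\LL$ runs over $\MM$, the matrix $\bar G(z)$ runs over all polynomials with constant term $\bar\eta^{-1}$ such that $\bar G_k\tp=(-1)^k\bar G_k$, and such that $\bar G_k^{ij}=0$ unless $\nu_i+\nu_j=-k$.

2. The maximum of $\tau_0$ on $\MM$ is attained on a dense Zariski open subset, and equals
$$
\sum_{s\in\QQ}\min\big(n_-(s),n_+(s)\big)\ -\ \#\big\{s\in\half+\ZZ\ \big|\ n_-(s)=n_+(s)\text{ is odd}\big\}.
$$
\end{Proposition}

\begin{proof}
1. By \eqref{cotangent}, $\iota$ maps the $i$-th dual basis vector into $\HH_{-\nu_i}$. So the conditions are necessary by \eqref{graded}.

Given a polynomial $\bar G(z)$ satisfying them, put $J(z)=\bar G(z)\bar\eta$. Its coefficient of $z^k$ lowers $\nu$ by $k$, so $J$ is unipotent. Moreover $J(-z)\tp\bar\eta=\bar\eta J(z)$. Define $\rho(z)=J(-z)^{-1/2}$ by the binomial series, which terminates. The matrix of $K$ in the basis $\rho(z)b_i$ is then
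$$
\rho(z)\tp\bar\eta\,\rho(-z)=\bar\eta J(z)^{-1}=\bar G(z)^{-1}.
$$

2. By \eqref{explicit}, the entry of $c_{A_0}$ in row $(p,i)$ and column $(q,j)$ is $(-1)^q\bar G^{ij}_{p+q+2}$. It vanishes unless $\nu_i+p+1=-(\nu_j+q+1)$. So $c_{A_0}$ is a direct sum of blocks indexed by $s=\nu_i+p+1$. The rows of the block $s$ are labelled by $I_s=\{i\mid s-\nu_i\in\ZZ_{>0}\}$, and its columns by $I_{-s}$. By the symmetry of the spectrum, the block has size $n_-(s)\times n_+(s)$.

By 1, the entries of one block are arbitrary, apart from the relation between the entries $(i,j)$ and $(j,i)$ for $i,j\in I_s\cap I_{-s}$. This intersection is empty if $2s\notin\ZZ$. Otherwise it is the smaller of the two sets, and the ratio of the two entries is
$$
(-1)^{\nu_j-\nu_i}(-1)^{\nu_i+\nu_j}=(-1)^{2s}.
$$
So the corresponding square submatrix is symmetric for $s\in\ZZ$ and skew for $s\in\half+\ZZ$. The generic rank of the block is therefore $\min(n_-(s),n_+(s))$, unless the whole block is skew of odd size, in which case it is one less. Since $\MM$ is irreducible, all blocks attain their generic ranks on a common dense open subset.
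\end{proof}

For $f=\sum_{i=0}^ny_i^m$, a monomial of degree $k$ in the Jacobian algebra has $\nu=\frac{k+n+1}m-\frac{n+1}2$. Proposition \ref{range} and \eqref{explicit} give the following examples, which separate the lines of the table in \S1.

\smallskip
1. {\it A flat pencil without purity.} For $y_0^6+y_1^6$ the number $-\half$ has multiplicity $2$. Take $\bar G=\bar G_0+z\bar G_1$, with $\bar G_1$ a nonzero skew form on this eigenspace. Then $(\half+\bar V)\bar G_1=0$, so $\tau_1=0$, while $\dim W=2$. The hierarchy has two compatible local Hamiltonian structures, but $e$ is not parallel for $\eta$.

2. {\it Exactly one local structure up to scale.} For $y_0^5+y_1^5$ the numbers $-\frac35$ and $-\frac25$ have multiplicities $1$ and $2$. Take $\bar G=\bar G_0+z\bar G_1$, with $\bar G_1\ne0$ pairing these two eigenspaces. Then $\tau_0=0$ and $\tau_1=2$.

3. {\it Every length occurs.} For $y_0^m+\dots+y_3^m$ with $m\ge4$, the number $-1$ has multiplicity $\binom{m-1}3$. Take $\bar G=\bar G_0+z^2\bar G_2$, with $\bar G_2$ a symmetric form of rank $k\le\binom{m-1}3$ on this eigenspace. Then $\tau_0=k$. For $k>0$ the hierarchy has no local Hamiltonian structure of the form \eqref{Fer}.

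4. {\it The quintic.} For $y_0^5+\dots+y_4^5$ the multiplicities in the five classes modulo $\ZZ$, listed by increasing $\nu$, are
$$
(1,101,101,1),\quad(5,135,65),\quad(15,155,35),\quad(35,155,15),\quad(65,135,5).
$$
So a general primitive form without metric has $\tau_0=2+5+15+15+5=42$.

\end{document}
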